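\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[The Bourgain--Rudnick conjecture for generic hypersurfaces]
{The Bourgain--Rudnick restriction conjecture for generic hypersurfaces in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that normalized eigenfunctions of the four-dimensional flat torus have uniformly bounded $L^2$ restrictions to each member of an open and dense class of real analytic hypersurfaces. The Gaussian curvature may vanish and change sign. Our criterion also covers the light cone, whose Gaussian curvature is identically zero. The main new ingredient is a balance between the number of lattice points in a small spherical cap and the number of integer vectors almost normal to it.
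\end{abstract}
\maketitle

\section{Introduction and proof overview}

Put $\ee(t)=e^{2\pi it}$. A Laplace eigenfunction on $\T^n=\R^n/\Z^n$ is a sum
\[
u(X)=\sum_{k\in\Z^n,\ |k|=R}c_k\ee(k\cdot X).
\]
This paper concerns the upper bound in \cite[Conjecture 1.9]{BR}.

\begin{conjecture}[Bourgain--Rudnick]\label{conj}
For each compact real analytic hypersurface $\Sigma\subset\T^n$ there is $C_\Sigma$ such that all eigenfunctions satisfy
\begin{equation}\label{eq:BR}
\|u\|_{L^2(\Sigma)}\le C_\Sigma\|u\|_{L^2(\T^n)}.
\end{equation}
\end{conjecture}

Bourgain and Rudnick proved this for $n=2,3$ when the Gaussian curvature of $\Sigma$ never vanishes. Demeter \cite{D} proved it for the paraboloid in $\T^4$, using the fractal restriction theorem of Du and Zhang. Gao, Zhang and Zhang \cite[Theorem 1.1]{GZZ} then proved \eqref{eq:BR} in every dimension for smooth compact patches with nowhere vanishing Gaussian curvature. At the flat extreme, \eqref{eq:BR} holds for rational hyperplanes \cite{HZ}, and for arbitrary hyperplane patches up to a power of $\log R$ \cite[Theorem 1.2]{GZZ}.

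Nonvanishing curvature is not a generic property, since a change of sign survives perturbation. It is also a topological restriction. A closed connected oriented hypersurface of $\T^4$ with this property covers $S^3$ through its Gauss map, so it is a sphere.

\subsection{The new theorems}
We prove that in four dimensions the conjecture holds generically.

\begin{theorem}\label{thm:generic}
Let $\mathcal M$ be a closed real analytic three-manifold, or the closed unit ball of $\R^3$. The real analytic immersions $\mathcal M\to\T^4$ for which \eqref{eq:BR} holds contain a set that is open in the $C^7$ topology and dense in the $C^\infty$ topology.
\end{theorem}

This follows from an explicit criterion. Let $\widetilde\Sigma$ be an immersed real analytic hypersurface, with unit normal $N$ and surface measure $\sigma$. Call a line \emph{singular} if it meets $\widetilde\Sigma$ in a segment, or if it is tangent to $\widetilde\Sigma$ at a point where its direction lies in the kernel of the second fundamental form.

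\begin{theorem}\label{thm:main}
Suppose that $\widetilde\Sigma\subset\T^4$ has the following two properties.
\begin{enumerate}
\item[(C1)] For each $\eps>0$, $\ \sigma\{|N\cdot\omega|\le a\}\lesssim_\eps a^{1-\eps}$, uniformly in $\omega\in S^3$ and $0<a\le1$.
\item[(C2)] In each direction there are only finitely many singular lines.
\end{enumerate}
Then \eqref{eq:BR} holds for every compact $\Sigma\subset\widetilde\Sigma$.
\end{theorem}

The paraboloid satisfies both conditions, so we recover the theorem of \cite{D}. So do the graph $x_4=|x|^4$, all of whose principal curvatures vanish at the origin, and the cone $x_4=|x|$ away from its vertex. In view of \cite[Theorem 1.1]{GZZ}, it is enough to check (C1) and (C2) on a neighborhood of the zero set of the Gaussian curvature.

\begin{remark}
We do not prove Conjecture~\ref{conj} in full. Hyperplanes, cylinders and the graph $x_4=x_1^3+x_2^2+x_3^2$ all violate (C1). Our argument is specific to four dimensions, and it gives no lower bound.
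\end{remark}

\subsection{The main steps of the proof}\leavevmode

\emph{Bands and contact length.} In Section~\ref{sec:bands} we reduce to frequencies near $R\omega$, and to the part of $\Sigma$ where $|N\cdot\omega|$ stays comparable to $a$ for a length $\ell$ in the direction $\omega$. The ratio $b=a/\ell$ plays the role of the normal curvature in that direction. This part is swept out by two-dimensional sections transversal to $\omega$. Dispersion alone would bound its contribution to $\|u\|^2_{L^2(\Sigma)}$ by $b^{-1/2}$, so we must gain from the smallness of the region where $b$ is small.

\emph{Layers along curves.} The sections are singular along curves, and we split them according to the distance $\rho$ to these curves. Conditions (C1) and (C2) show that a layer of width $\rho$ and length $\Lambda$ satisfies $\rho\Lambda^2\lesssim b^{1+c}$.

\emph{Crowded caps give more symmetries.} On a layer, we average over the integer translations that move almost parallel to the frequency, with an error at most $\rho$. The cost is governed by the number of frequencies in caps of radius $1/\rho$. In Section~\ref{sec:arith} we attach to each such cap an integer $I$. Hyperplane sections of the cap contain at most about $I^{1/3}$ lattice points, while the number of admissible translations is at least $I$ times its expected value. Once the length of the average is optimized, the second effect gains $I^{-1/3}$ and cancels the first. This is done in Section~\ref{sec:analysis}, and the pieces are summed in Section~\ref{sec:sum}. No decoupling is used.

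\subsection{Precedents for the method}
Normal bands were brought to this problem in \cite{D}. The averaging over integer translations, the dispersive estimate on transversal sections, and the use of a second length parameter come from \cite{GZZ}. So does the principle that frequent returns carry a compensating gain. Our Lemma~\ref{lem:disp}(a),(b) is a local version of \cite[Lemma 3.2]{GZZ}. The slicing in Lemma~\ref{lem:count} follows \cite{BR,ZZ,D}, and Lemma~\ref{lem:sparse} is in the spirit of Connes \cite{Connes}. The derivative bound \eqref{eq:gromov} goes back to Gromov; see \cite{KP}.

What we add is the double role of $I$, the stopping-time majorant of Proposition~\ref{prop:average}, and the decomposition into layers. Together they make curvature assumptions on the sections unnecessary.

Implicit constants may depend on $\Sigma$ and $\eps$, and $c>0$ denotes a small constant that may change from line to line. We write $\E_R=\Z^4\cap RS^3$, and we may assume that $R$ is large.

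\section{The arithmetic estimates}\label{sec:arith}

In this section and the next we fix $\omega\in S^3$ and use orthonormal coordinates
\[
X=(s,Y)=(s,y,z)\in\R\times\R^2\times\R
\]
with first axis $\omega$. We keep the name $\Z^4$ for the integer lattice, and write its elements as $m=(m_0,m')\in\R\times\R^3$. Fix $R^{-1/2}\le a\le a_*$, where $a_*$ is a small constant, and put
\[
\mathcal C=\E_R\cap B(R\omega,Ra),\qquad k(p)=(H(p),p),\qquad H(p)=\sqrt{R^2-|p|^2}.
\]
We only consider $|p|\lesssim Ra$, so $|\nabla H|\lesssim a$. Throughout, $a\le\rho\le1$ and $r=1/\rho$. In particular $r^2\le R$.

\subsection{Lattice points in convex sets}
Let $P\subset\mathcal C$ have diameter $O(r)$, and let $k(p)\in P$. A difference of two points of $P$ has the form $(\nabla H(p)\cdot v'+O(r^2/R),v')$. By multilinearity, the cross product $m\in\Z^4$ of three such differences satisfies
\begin{equation}\label{eq:cross}
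|m|\lesssim r^3,\qquad |m'+m_0\nabla H(p)|\lesssim r^4/R .
\end{equation}
The \emph{index} $I(P)$ is the largest integer dividing a nonzero cross product of this kind. If there is none, set $I(P)=1$. Thus $I(P)\lesssim r^3$.

We use the following known fact \cite[Lemma 2.2]{D}; see also \cite[Lemma 4]{HZ}. Any circle in $\R^4$ contains $O_\eps(r^\eps)$ integer points in any ball of radius $r\ge1$.

\begin{lemma}\label{lem:count}
For every convex $K\subset\R^3$,
\[
\#\{k(p)\in P:p\in K\}\lesssim r^\eps\Big(\min\{I(P),\,|K|+r^2\}^{1/3}+rR^{-1/2}|K|^{1/2}\Big).
\]
\end{lemma}
\begin{proof}
Let $j$ be the affine dimension of the set being counted. The circle bound settles $j\le2$. Otherwise choose in the set a $j$-simplex of maximal volume, with vertices $k,k+v_1,\dots,k+v_j$. The set lies in $k+\sum[-1,1]v_i$. Let $I$ be the index of $\bigoplus\Z v_i$ in the lattice $\Z^4\cap\operatorname{span}(v_i)$.

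Identify each integer-valued linear form on this lattice with its values at the $v_i$. These forms make up a sublattice of $\Z^j$ of index $I$. By Minkowski's second theorem \cite[Chapter VIII]{Cassels}, its successive minima satisfy $1\le\lambda_1\le\dots\le\lambda_j$ and $\prod\lambda_i\lesssim I$. The first $j-2$ forms therefore cut our set into $O(I^{(j-2)/j})$ pieces, each lying on a circle.

If $j=4$, then $I$ is comparable to the volume of the simplex. This is $O(|K|r^2/R)$, because $H$ is within $O(r^2/R)$ of an affine function over $P$. If $j=3$, then $I$ is the largest divisor of the cross product $m$ of the $v_i$. Hence $I\le I(P)$. Also $|m_0|\lesssim|K|$, so \eqref{eq:cross} gives $I\le|m|\lesssim|K|+r^2$.
\end{proof}

\subsection{Return vectors}
For $t\ge1$ define
\[
n_t(p)=\#\{m\in\Z^4:\ |m_0|\le t,\ |m'+m_0\nabla H(p)|\le\rho\}.
\]
This counts integer points in a tube parallel to $k(p)$. The number of integer points in a symmetric convex body is $\gtrsim$ its volume, and it changes by a bounded factor under a bounded dilation. Therefore
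\begin{equation}\label{eq:n}
t\rho^3\lesssim n_t(p)\lesssim t,\qquad n_{2t}(p)\asymp n_t(p)\asymp n_t(\tilde p)\quad\text{if }|p-\tilde p|\lesssim R\rho/t .
\end{equation}

\begin{lemma}\label{lem:return}
If $k(p)\in P$ and $1\le t\le R\rho^2$, then $n_t(p)\gtrsim t\rho^3I(P)$.
\end{lemma}
\begin{proof}
By \eqref{eq:n} we may assume that $I=I(P)>1$. Take a nonzero cross product $m$ divisible by $I$. By \eqref{eq:cross}, the integer vector $jm/I$ is counted whenever $|j|\le cI\min\{t\rho^3,R\rho^5\}=cIt\rho^3$.
\end{proof}

\subsection{Two choices of scale}
The next two lemmas give the small extra saving needed to sum over the bands.

\begin{lemma}\label{lem:sparse}
Let $r_0\ge1$ and $r_i=r_{i-1}^{200}$. For each $k\in\E_R$ there is $1\le i\le5$ with $\#(\E_R\cap B(k,r_i))\lesssim r_i^{1/10}$.
\end{lemma}
\begin{proof}
For some $i$, the sets $\E_R\cap B(k,r_{i-1})$ and $\E_R\cap B(k,r_i)$ have the same affine span $V$. Choose points $k+v_j$ of the first set such that the $v_j$ form a basis of $V-k$. Their Gram determinant is at least one, so the dual basis vectors have length $O(r_{i-1}^3)$. The center $k+w$ of the sphere $V\cap RS^3$ satisfies $2w\cdot v_j=|v_j|^2$. Its radius is therefore $O(r_{i-1}^5)$, and it contains $O(r_{i-1}^{20})$ integer points.
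\end{proof}

From now on, sums over $t$ run over powers of two with $t\ge1$. Put $C_*=70\cdot200^5$ and $c_*=C_*^{-4}/5$.

\begin{lemma}\label{lem:spread}
Fix $p$, and let $T_1\ge G$ with $G$ large. There is $A\in[G^{c_*},G^{1/(5C_*)}]$ such that, for every $\rho\ge A^{-C_*/7}$ and $T=\rho T_1$,
\[
\sum_{t\le T}n_t(p)\,t^{-1/2}\lesssim A^3\,n_T(p)\,T^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $\lambda_1\le\dots\le\lambda_4$ be the successive minima of $\Z^4$ for the norm $\|m\|=\max\{|m_0|/T_1,|m'+m_0\nabla H(p)|\}$, attained at independent vectors $m^i$. Then $\prod\lambda_i\asymp1/T_1$, so $\lambda_1\le G^{-1/5}$. For one of the four values $A=G^{c_*C_*^i}$, $0\le i\le3$, no minimum lies in $(A^{-C_*},A^{-1}]$.

Let $\lambda_1,\dots,\lambda_j$ be the minima below this interval, and let $\tau$ be the largest of the ratios $|m_0^i|/(T_1\lambda_i)$ with $i\le j$. We have
\[
1\le|m^1\wedge\dots\wedge m^j|\lesssim\lambda_1\cdots\lambda_j(1+T_1\tau).
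\]
Since $\lambda_1\cdots\lambda_j$ is small, $\tau\gtrsim\lambda_{j+1}\cdots\lambda_4\ge A^{-3}$. So some integer vector $m$ satisfies
\[
0<|m_0|\le A^{-C_*}T_1\le\rho^6T,\qquad \|m\|\lesssim A^3|m_0|/T_1 .
\]
If $|m_0|\le t\le T$, take a multiple $\tilde m$ of $m$ with $3t\le\tilde m_0\le4t$. The translates of the tube defining $n_t$ by $i\tilde m$, $0\le i\le T/(A^3t)$, are disjoint. They lie in a bounded dilate of the tube defining $n_T$. Hence $n_t\lesssim A^3n_Tt/T$, which suffices for these $t$. By \eqref{eq:n}, the terms with $t<|m_0|$ contribute $\lesssim\rho^3T^{1/2}\lesssim n_TT^{-1/2}$.
\end{proof}

\section{Restriction to curves and transversal surfaces}\label{sec:analysis}

\subsection{Elementary tools}
For a finite measure $\nu$ on $\R^4$ and $\X\subset\E_R$, let
\[
S(\nu,\X)=\sup_{\|c\|_2=1}\int\Big|\sum_{k\in\X}c_k\ee(k\cdot X)\Big|^2d\nu .
\]
This quantity is monotone and subadditive in each argument, and invariant under translations of $\nu$. Let $S_\Delta(\nu,\X)$ be the supremum of $S(\nu,\X\cap Q)$ over cubes $Q$ of side $\Delta$. We omit $\X$ when $\X=\mathcal C$.

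\begin{lemma}\label{lem:tools}
Let $\X\subset\mathcal C$.
\begin{enumerate}
\item[(a)] Let $e_k\in L^2(\nu)$, and let the points $\xi_k$ lie in a fixed ball. Suppose that $\beta(x,\xi)$ is smooth in $\xi$ on the doubled ball, uniformly in $x$. Then the $\ell^2\to L^2(\nu)$ norm of $c\mapsto\sum c_k\beta(x,\xi_k)e_k(x)$ is at most a constant times that of $c\mapsto\sum c_ke_k$.
\item[(b)] Moving the mass of $\nu$ by $O(1/(a\Delta))$ in $s$ and by $O(1/\Delta)$ in $Y$ changes $S_\Delta(\nu,\X)$ by a bounded factor.
\item[(c)] Let $\Phi\ge0$ be integrable on $\R^4$, or on the hyperplane $s=0$, with Fourier support in $B(0,\Delta)$. Then $S(\nu*\Phi,\X)\lesssim\|\Phi\|_1S_\Delta(\nu,\X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), cut off $\beta$ and expand it in a Fourier series in $\xi$. Part (b) follows, since the first coordinate of the frequencies varies by $O(a\Delta)$ in a cube of side $\Delta$. In (c), split the frequencies into such cubes and note that only nearby cubes interact.
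\end{proof}

\begin{lemma}\label{lem:pair}
Let $\psi$ be a compactly supported function on $\R^n$, and let $\Gamma$ map a neighborhood of its support to $\R^4$. Suppose that $|\partial^\alpha\psi|+|\partial^\alpha\nabla\Gamma|\lesssim\Delta^{|\alpha|}$ for $|\alpha|\le10$, and that $|\nabla((\xi_1-\xi_2)\cdot\Gamma)|\gtrsim|\xi_1-\xi_2|>0$ on $\supp\psi$. Then, for smooth $v_1,v_2$ on $\R^4$,
\[
\Big|\int\psi\,v_1(\Gamma)\overline{v_2(\Gamma)}\Big|\lesssim\Big(\frac{\Delta}{|\xi_1-\xi_2|}\Big)^{10}\prod_{i=1}^2\max_{|\alpha|\le10}\Big\|\Big[\Big(\frac{\nabla-2\pi\sqrt{-1}\,\xi_i}{\Delta}\Big)^{\alpha}v_i\Big](\Gamma)\Big\|_{L^2(\supp\psi)}.
\]
\end{lemma}
\begin{proof}
Factor $\ee(\xi_i\cdot X)$ out of $v_i$, integrate by parts ten times against $\ee((\xi_1-\xi_2)\cdot\Gamma)$, and apply Cauchy--Schwarz.
\end{proof}

Call a set or function \emph{tame} if it belongs to a fixed globally subanalytic family. Constants may depend on the family, but not on its parameters. Tameness is preserved by first-order definitions, and we use the following standard facts \cite{DM}.
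\begin{itemize}
\item A tame set has $O(1)$ connected components, and these are tame. A tame function of one variable has $O(1)$ intervals of monotonicity.
\item Given $L$ and finitely many tame functions on a bounded set $\Omega\subset\R^n$, there is a closed tame set $Z$ of dimension less than $n$, with $\partial\Omega\subset Z\subset\overline\Omega$, off which the functions are $C^{L+1}$ and their derivatives of order at most $L+1$ have locally constant sign.
\item If $F_1,F_2$ are continuous subanalytic functions on a compact set and $F_1=0$ implies $F_2=0$, then $|F_2|^m\lesssim|F_1|$ for some $m$ (the \L ojasiewicz inequality). A globally subanalytic function of $\theta>0$ that tends to zero with $\theta$ is $O(\theta^c)$.
\end{itemize}
In the second statement, if $B(y,d)\subset\Omega\setminus Z$, then each of the functions $g$ satisfies
\begin{equation}\label{eq:gromov}
|\partial^\alpha g(y)|\le C_L\,d^{-|\alpha|}\sup_{B(y,d)}|g|\qquad(|\alpha|\le L).
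\end{equation}
Indeed, $g$ is convex or concave along each coordinate segment. This gives the case $|\alpha|=1$, and one iterates.

\subsection{Points near a curve}
A \emph{tame curve} is a tame subset of $\R^3$ of dimension at most one.

\begin{proposition}\label{prop:curve}
Let $\rho\le\Lambda\lesssim1$. Let the points $Y_q$ be $\rho$-separated and lie within $O(\rho)$ of a tame curve whose components have diameter at most $\Lambda$. Put $\nu^\flat=\rho^3\sum_q\delta_{(0,Y_q)}$. For $P\subset\mathcal C$ of diameter $O(r)$,
\[
S(\nu^\flat,P)\lesssim\rho^{-\eps}\Big(\min\{\rho^2\Lambda\,I(P)^{1/3},\ \rho^{4/3}\}+(\Lambda/R)^{1/2}\Big).
\]
\end{proposition}
\begin{proof}
Up to $O(1)$ points, the curve consists of $O(1)$ graphs $(\tau,g(\tau))$ over coordinate axes, with $|g'|\le2$, with $|g''|$ monotone, and with derivatives of constant sign up to order four. Remove end pieces of length $\rho$, so that $|g''|\lesssim r$ by \eqref{eq:gromov}. Split according to the dyadic size of $\max\{|g''|,\rho\}$. In each resulting interval make a Whitney decomposition down to length $\rho$, and apply \eqref{eq:gromov} to $g''$.

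This gives $O(\log^2(2r))$ pieces. Each is within $O(\rho)$ of an arc $\gamma:[0,1]\to\R^3$ of length $\asymp\Lambda'$, where $\rho\le\Lambda'\lesssim\Lambda$. The arc is either a segment or satisfies, for some $\rho\le\kappa\lesssim r$,
\[
|\gamma''|+|\gamma'''|\lesssim\kappa,\qquad|\gamma'\wedge\gamma''|\gtrsim\Lambda'\kappa .
\]
By Lemma~\ref{lem:tools}(b) it suffices to bound $\rho^2\Lambda'S(\mu,P)$, where $\mu=\gamma_*d\tau$.

Suppose that $\gamma$ is not a segment, and let $|\xi|\lesssim r$. For a dyadic interval $J\subset[0,1]$ with center $\tau_J$, put $A_J=r\kappa|J|^3$. Bisect $[0,1]$ repeatedly, stopping at $J$ if $A_J\le8$ or if $|\xi\cdot\gamma''|\ge r\kappa|J|$ throughout $J$. On a stopping interval, $A_J\ge1$ and $|\xi\cdot\gamma''|\lesssim r\kappa|J|$. The trivial bound or van der Corput's lemma gives $|\int_J\ee(\xi\cdot\gamma)|\lesssim|J|A_J^{-1/2}$. If $|\xi\cdot\gamma'(\tau_J)|\asymp2^jA_J/|J|$ with $j$ large, one integration by parts improves this by $2^{-j}$. Thus
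\[
|\widehat\mu(\xi)|\lesssim\sum_{A_J\ge1}\sum_{j\ge0}2^{-j}|J|A_J^{-1/2}\mathbf 1_{K_{J,j}}(\xi),
\]
where
\[
K_{J,j}=\{|\xi|\le Cr,\ |\xi\cdot\gamma'(\tau_J)|\le C2^jA_J/|J|,\ |\xi\cdot\gamma''(\tau_J)|\le CA_J/|J|^2\}.
\]
This set is convex, with volume $O(2^jA_Jr^2/\Lambda')$. For a segment the same bounds hold with the single term $J=[0,1]$, $A_J=1$. Schur's test and Lemma~\ref{lem:count} give
\[
S(\mu,P)\lesssim r^\eps\Big(\min\{I(P),r^2/\Lambda'\}^{1/3}+r^2(R\Lambda')^{-1/2}\Big).
\]
Multiply by $\rho^2\Lambda'$ and sum over the pieces.
\end{proof}

\subsection{Dispersion on a patch}
For the rest of this section,
\[
1/a\le D\le Ra,\qquad C_0a\le\rho\le1,
\]
where $C_0$ is a large absolute constant. Let $q\subset\R^2$ be a disc of radius $\rho$. A \emph{$\rho$-patch} is a map $\Gamma(y)=(s(y),Y(y))=(s(y),y,z(y))$ on $2q$ satisfying, with absolute constants,
\[
|s|\le1,\qquad|\nabla z|\le\tfrac1{10},\qquad|\partial^\alpha s|+|\partial^\alpha\nabla z|\lesssim\rho^{-|\alpha|}\quad(|\alpha|\le100).
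\]
Let $Y_q$ be the value of $Y$ at the center of $q$. Take a cutoff $\psi$ adapted to $\frac32q$ and equal to one on $q$, and set
\[
Eg(y)=\psi(y)\int g(p)\,\ee(k(p)\cdot\Gamma(y))\,dp,\qquad\mathcal T[w]=EwE^*.
\]
Fix a ball $\mathcal B\subset\{|p|\lesssim Ra\}$ of radius $O(D)$. A \emph{$\Delta$-bump} is a function supported in $2\mathcal B$ and in a ball of radius $O(\Delta)$, whose derivatives of order $j$ are $O(\Delta^{-j})$.

\begin{lemma}\label{lem:disp}
Let $r\le\Delta\le D$, and let $C_1$ be a large constant.
\begin{enumerate}
\item[(a)] If $w$ is supported in $2\mathcal B$, then $\|\mathcal T[w]\|\lesssim D\|w\|_\infty$.
\item[(b)] If $\beta$ is a $\Delta$-bump, $m\in\R^4$ and $|m_0|\ge C_1$, then
\[
\|\mathcal T[\beta\,\ee(m\cdot k(p))]\|\lesssim(R/|m_0|)^{1/2}.
\]
\item[(c)] For $j\in\Z^3$ let $w_j=\sum_m\alpha_{j,m}\beta_{j,m}\ee(m\cdot k(p))$, where $|m_0|\ge C_1$ and the $\beta_{j,m}$ are $\Delta$-bumps centered at $\Delta j$. Then
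\[
\Big\|\sum_j\mathcal T[w_j]\Big\|\lesssim\frac D\Delta\,\sup_j\sum_m|\alpha_{j,m}|(R/|m_0|)^{1/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $p$-gradient of $k(p)\cdot(\Gamma(y)-\Gamma(y'))$ has size at least $(1-Ca/\rho)|y-y'|\ge|y-y'|/2$. If $\beta$ is a smooth majorant of $\mathbf 1_{2\mathcal B}$, integration by parts bounds the kernel of $\mathcal T[\beta]$ by $D^3(1+D|y-y'|)^{-10}$. Schur's test gives $\|E\mathbf 1_{2\mathcal B}\|^2\lesssim D$.

(b) Let $\chi$ be a cutoff to $B(0,2\iota)$, equal to one on $B(0,\iota)$, where $\iota$ is a small absolute constant. For $C_0$ large, $\chi(p/(\rho R))=1$ on $\supp\beta$. Since $\|\widehat\beta\|_1\lesssim1$ and $m'$ is arbitrary, we may replace $\beta$ by $\chi(p/(\rho R))$. Put $p=\rho R\zeta$, $\lambda=R\rho^2$, and
\[
\tau=m_0+s(y)-s(y'),\quad v=\frac{m'+Y(y)-Y(y')}{\rho\tau},\quad h(\zeta)=\frac{\sqrt{1-\rho^2|\zeta|^2}-1}{\rho^2}.
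\]
Apart from $\psi(y)\psi(y')\ee(R\tau)$, the kernel is $(\rho R)^3$ times
\[
\int\chi(\zeta)\ee\big(\lambda\tau(h(\zeta)+v\cdot\zeta)\big)d\zeta=|\lambda\tau|^{-3/2}\alpha(v)\ee(\lambda\tau h^*(v))+O(|\lambda\tau|^{-5/2}).
\]
Here we used stationary phase. The function $\alpha$ is smooth and supported in $|v|\le3\iota$, and the critical value $h^*$ has Hessian $\mathrm{Id}+O(\iota)$. As $v$ varies by $O(1/|m_0|)$, either the main term vanishes or $|v|\le4\iota$ on $2q\times2q$.

In the variables $y/\rho$ and $y'/\rho$, the mixed Hessian of the phase is
\[
-\frac\lambda\tau\,\big(\nabla Y(y)-v\otimes\nabla(\rho s)(y)\big)^{\mathsf T}\,\nabla^2h^*(v)\,\big(\nabla Y(y')-v\otimes\nabla(\rho s)(y')\big).
\]
This is $-\lambda/m_0$ times a matrix within $1/2$ of the identity, with bounded derivatives. H\"ormander's $L^2$ estimate \cite[Chapter IX, \S1]{Stein} gains the factor $|m_0|/\lambda$. The norm is therefore at most a constant times
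\[
\rho^2(\rho R)^3\big(|\lambda m_0|^{-3/2}|m_0|/\lambda+|\lambda m_0|^{-5/2}\big)\lesssim(R/|m_0|)^{1/2}.
\]

(c) Denote the supremum by $W$. There are $O(D/\Delta)$ values of $j_3$, so fix one of them. Write
\[
k(p)\cdot\Gamma=\xi(p)\cdot\widetilde\Gamma,\qquad\xi(p)=(H(p)/a,p),\qquad\widetilde\Gamma=(as,y,z).
\]
If $i_3=j_3$, then the vector $\xi(\Delta i)-\xi(\Delta j)$ and the gradient of its pairing with $\widetilde\Gamma$ both have size $\asymp\Delta|i-j|$. Apply Lemma~\ref{lem:pair} to $\langle\mathcal T[w_i]g,\mathcal T[w_j]g'\rangle$. The differential operators there turn $\Delta$-bumps into $\Delta$-bumps. Using (b) with a slightly larger cutoff $\psi$, we get\[
\|\mathcal T[w_j]^*\mathcal T[w_i]\|\lesssim W^2(1+|i-j|)^{-10}.
\]
The adjoints have the same form, and the Cotlar--Stein lemma finishes the proof.
\end{proof}

\subsection{Averaging over return vectors}
To a finite family of $\rho$-patches $\Gamma_q$ we associate the measures
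\[
\nu=\sum_q(\Gamma_q)_*(\mathbf 1_q\,dy),\qquad\nu^\flat=\rho^3\sum_q\delta_{(0,Y_q)}.
\]
Let $\X\subset\mathcal C$ have diameter $O(D)$. Choose $\mathcal B$ to contain the $D$-neighborhood of $\{p:k(p)\in\X\}$, and put $\bar n_t=\sup_{2\mathcal B}n_t$.

\begin{proposition}\label{prop:average}
The inequality $S(\nu,\X)\lesssim\vartheta\,D\,S_r(\nu^\flat,\X)$ holds with $\vartheta=1$. If $1\le T\le R\rho^2$, $n>0$, and $n_T(p)\gtrsim n$ whenever $k(p)\in\X$, then it also holds with
\begin{equation}\label{eq:theta}
\vartheta=\frac1n+\Big(\frac T{R\rho^2}\Big)^{1/2}+\frac1D\sum_{t\le T}\min\Big\{1,\frac{\bar n_t}n\Big\}\Big(\frac Rt\Big)^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $T$ is a power of two. Let $\mathcal F$ be the $c_1r$-neighborhood of $\{p:k(p)\in\X\}$, with $c_1$ a small constant. We first prove that, on each patch,
\begin{equation}\label{eq:EF}
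\|E\mathbf 1_{\mathcal F}\|^2\lesssim\vartheta D .
\end{equation}
For $\vartheta=1$ this is Lemma~\ref{lem:disp}(a).

\smallskip
\noindent\emph{A majorant for $\mathcal F$.}
Let $\Psi_1$ on $\R$ and $\Psi_2$ on $\R^3$ be smooth, even, nonnegative and positive definite. Take them supported in the unit ball and equal to one at the origin, with $\Psi_1$ nonincreasing on $[0,\infty)$. Define
\[
\begin{gathered}
\Psi_{m,t}(p)=\Psi_1\Big(\frac{m_0}t\Big)\Psi_2\Big(\frac{m'+m_0\nabla H(p)}\rho\Big),\\
\tilde n_t=\sum_{m\in\Z^4}\Psi_{m,t},\qquad w_t=\sum_{m\in\Z^4}\Psi_{m,t}\,\ee(m\cdot k(p)).
\end{gathered}
\]
Then $w_t\ge0$ by Poisson summation. Also $\tilde n_t\asymp n_t$, and $\tilde n_t$ is nondecreasing in $t$.

Suppose that $|p-\tilde p|\le c_1r$, that $k(\tilde p)\in\X$, and that $\Psi_{m,t}(p)\ne0$ with $t\le T$. Then $m\cdot k(p)$ differs from the integer $m\cdot k(\tilde p)$ by $O(c_1+c_1^2tr^2/R)=O(c_1)$. Hence $w_t\ge\tilde n_t/2$ on $\mathcal F$. By \eqref{eq:n}, also $\tilde n_T\gtrsim n$ on $\mathcal F$.

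We stop at the first time when there are about $n$ return vectors. Let $\chi$ be smooth and nonincreasing, equal to one on $[0,1]$ and to zero on $[2,\infty)$. With $\chi_t=\chi(\tilde n_t/n)$ for $1\le t<T$, put
\[
w=w_1+\sum_{t<T}\chi_t\,(w_{2t}-w_t)=\sum_{t\le T}(\chi_{t/2}-\chi_t)\,w_t ,
\]
where $\chi_{1/2}=1$ and $\chi_T=0$. The last expression is a convex combination. At points of $\mathcal F$ it involves only times with $\tilde n_t\gtrsim n$. Thus $w\gtrsim n\mathbf 1_{\mathcal F}$.

\smallskip
\noindent\emph{The norm of the majorant.}
Let $\beta\ge0$ be a $D$-bump equal to one on $\mathcal B$. Note that $\Psi_1(m_0/2t)-\Psi_1(m_0/t)=O(m_0^2/t^2)$. Therefore $w_1$ and all the terms with $|m_0|<C_1$ add up to a bounded function. By Lemma~\ref{lem:disp}(a), they contribute $O(D)$ to $\|\mathcal T[\beta w]\|$.

For the other terms fix $t<T$, and put $\Delta=\min\{D,R\rho/t\}\ge r$. The functions $\Psi_{m,t}$ are smooth at scale $\Delta$. By \eqref{eq:n}, so is $\chi_t$. On a ball of radius $O(\Delta)$ meeting $\supp\beta\chi_t$, only $O(\min\{n,\bar n_t\})$ vectors $m$ occur. For each of them,
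\[
(m_0/t)^2(R/|m_0|)^{1/2}\lesssim(R/t)^{1/2}.
\]
A partition of unity and Lemma~\ref{lem:disp}(c) give
\[
\|\mathcal T[\beta w]\|\lesssim D+\sum_{t<T}\Big(1+\frac{Dt}{R\rho}\Big)\min\{n,\bar n_t\}\Big(\frac Rt\Big)^{1/2}\lesssim n\vartheta D .
\]
This proves \eqref{eq:EF}.

\smallskip
\noindent\emph{Passage to exponential sums.}
Let $u=\sum_{k\in\X}c_k\ee(k\cdot X)$, and write $k=k(p_k)$. Choose $\eta$ on $\R^3$ with $\eta(0)=1$, such that $\widehat\eta\ge0$ is smooth and supported in $B(0,c_1)$. Let $g_q$ be the Fourier transform of $u(0,Y)\eta((Y-Y_q)/\rho)$. It is supported in $\mathcal F$, and Lemma~\ref{lem:tools}(c) gives
\[
\sum_q\|g_q\|_2^2\lesssim S_r(\nu^\flat,\X)\|c\|_2^2 .
\]
On $q$ we have $Eg_q(y)=\sum c_k\ee(k\cdot\Gamma_q(y))\,\beta_q(y,p_k)$, where
\[
\beta_q(y,p)=\int\widehat\eta(\zeta)\,\ee\Big(r\zeta\cdot(Y(y)-Y_q)+s(y)\big(H(p+r\zeta)-H(p)\big)\Big)d\zeta .
\]
Since $ra\le1$, this function is $1+O(c_1)$ and is uniformly smooth in $p/(Ra)$. Sum \eqref{eq:EF} over the patches, and remove $\beta_q$ by applying Lemma~\ref{lem:tools}(a) to $1/\beta_q$.
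\end{proof}

\subsection{Two estimates for a layer}
In the first estimate the index cancels.

\begin{proposition}\label{prop:layer}
If the points $Y_q$ satisfy the hypotheses of Proposition~\ref{prop:curve}, then
\[
S_D(\nu)\lesssim\rho^{-\eps}D\Big[\Lambda(\rho/R)^{1/3}+\Lambda(\rho/D)^{1/2}+(\Lambda/R)^{1/2}\Big].
\]
\end{proposition}
\begin{proof}
Partition the frequencies in a cube of side $D$ into sets $P$, using a grid of side $r$. At the cost of a factor $O(\log 2r)$, we may restrict to the union $\X$ of those $P$ with $I(P)\asymp I$. Put $h=r^3/I\gtrsim1$. By Lemma~\ref{lem:return} we can take $n=T/h$ in \eqref{eq:theta}. Since $\bar n_t\lesssim t$, we may use
\[
\vartheta=\frac hT+\Big(\frac T{R\rho^2}\Big)^{1/2}+\frac1D\Big(\frac{Rh}T\Big)^{1/2}.
\]
This is allowed for all $T>0$, because it is $\gtrsim1$ unless $1\le T\le R\rho^2$. The choice $T=\max\{(h^2R\rho^2)^{1/3},\,h^{1/2}R\rho/D\}$ gives
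\[
\vartheta\lesssim h^{1/3}(R\rho^2)^{-1/3}+h^{1/4}(D\rho)^{-1/2}.
\]
As $(hI)^{1/3}=r$, it follows that $\vartheta\rho^2I^{1/3}\lesssim(\rho/R)^{1/3}+(\rho/D)^{1/2}$. Now combine Proposition~\ref{prop:curve} with Proposition~\ref{prop:average}, using $\min\{1,\vartheta\}$.
\end{proof}

\begin{proposition}\label{prop:saving}
Let $G$ be large, with $G\lesssim a^{-2}$ and $G\le Ra/D$. If $\rho\ge G^{-c_*}$ and there are $O(\rho^{-2})$ patches, then
\[
S_D(\nu)\lesssim G^{-c_*}(D^{1/2}+Da).
\]
\end{proposition}
\begin{proof}
Fix a cube of side $D$ and a frequency $k(p)$ in it. Let $A$ be given by Lemma~\ref{lem:spread} with $T_1=R/D\ge G/a$. Apply Lemma~\ref{lem:sparse} with $r_0=A^{10}$. It splits the frequencies into five sets $\X_i$, where $\X_i$ has $O(r_i^{1/10})$ points in any cube of side $r_i$.

Fix $i$ and put $\rho'=1/r_i$. Then
\[
C_0a\le G^{-1/35}\le A^{-C_*/7}\le\rho'\le A^{-10}\le\rho/2 .
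\]
Cover the patches by $O(\rho'^{-2})$ patches of radius $\rho'$, and use $\rho'$ in place of $\rho$ from now on. Cauchy--Schwarz gives $S_{r_i}(\nu^\flat,\X_i)\lesssim\rho'^{9/10}$.

Take $T=\rho'T_1\le R\rho'^2$ and $n=n_T(p)$. By \eqref{eq:n}, $n\gtrsim\rho'^4T_1$, and $n_t\asymp n_t(p)$ on $2\mathcal B$ for all $t\le T$. Lemma~\ref{lem:spread} bounds \eqref{eq:theta} by
\[
\vartheta\lesssim\frac a{G\rho'^4}+A^3(D\rho')^{-1/2}.
\]
Hence $S(\nu,\X_i)\lesssim DaG^{-1/2}+D^{1/2}A^3\rho'^{2/5}$. Finally, $A^3\rho'^{2/5}\le A^{-1}\le G^{-c_*}$.
\end{proof}

\section{Normal bands and contact length}\label{sec:bands}

We now assume (C1) and (C2). By compactness and translation invariance, it suffices to bound $\|\eta u\|_{L^2(\sigma)}$, where $\eta$ is a smooth cutoff to a small neighborhood of a point $0\in\widetilde\Sigma$.

\subsection{The bands}
Let $a_0=R^{-1/2}$, and let $a$ run over the numbers $2^ja_0$, $j\ge0$. Take nested grids $\mathcal Q_a$ of cubes of side $Ra/100$, and write $Q^*$ for the parent of $Q$. For each $Q\in\mathcal Q_a$ meeting $\E_R$, choose $R\omega_Q\in Q\cap\E_R$. Let $u_Q$ be the part of $u$ with frequencies in $Q$.

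Put $\varphi_Q=\psi_0(N\cdot\omega_Q/a)$, where $\psi_0$ is smooth, supported in $[-2,2]$, and equal to one on $[-1,1]$. Since $\varphi_Q=1$ when $a\ge1$, telescoping gives
\[
\eta u=\sum_{a_0\le a<1}u_a,\qquad u_a=\sum_{Q\in\mathcal Q_a}\psi_Qu_Q .
\]
Here $\psi_Q=\eta(\varphi_{Q^*}-\varphi_Q)$ for $a>a_0$, and $\psi_Q=\eta\varphi_{Q^*}$ for $a=a_0$. On $\Sigma_Q=\supp\psi_Q$ we have $|N\cdot\omega_Q|\le5a$. If $a>a_0$, we also have $|N\cdot\omega_Q|\ge a$ there.

On $\Sigma_Q\cap\Sigma_{Q'}$, the normal component of $R\omega_Q-R\omega_{Q'}$ is at most $10Ra$. If this vector is longer than $20Ra$, Lemma~\ref{lem:pair} applies with $\Delta=Ra\ge1/a$. Summing over $Q,Q'$ by Schur's test, we get
\begin{equation}\label{eq:caps}
\|u_a\|_{L^2(\sigma)}^2\lesssim\sup_{Q\in\mathcal Q_a}S(\sigma|_{\Sigma_Q},\E_R\cap Q)\,\|u\|^2_{L^2(\T^4)}.
\end{equation}

Suppose that $a>a_*$. For $k,l\in\E_R\cap Q$, the identity $(k-l)\cdot(k+l)=0$ gives $|(k-l)\cdot\omega_Q|\le a|k-l|/50$. So $k-l$ makes an angle $\gtrsim1$ with the normal line wherever $|N\cdot\omega_Q|\ge a/2$. After inserting a smooth majorant of $\Sigma_Q$, the Gram matrix decays rapidly in $|k-l|$. The supremum in \eqref{eq:caps} is therefore $O(1)$ for these boundedly many bands.

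\subsection{Contact length and a flux identity}
Now fix $a\le a_*$ and a cube $Q$ with $\Sigma_Q\ne\emptyset$, and put $\omega=\omega_Q$. Since $\omega$ is almost tangent, there is an orthonormal frame with first vector $\omega$ and last vector within $1/100$ of $N(0)$. In every frame with the latter property, $\widetilde\Sigma$ is locally a graph
\[
z=\phi(x),\qquad x=(s,y)\in[-8d_0,8d_0]^3,\qquad|\nabla\phi|\le\tfrac1{20}.
\]
Here $d_0$ is a small fixed power of two, and $\supp\eta$ lies over $[-d_0,d_0]^3$. These frames form a compact set, and $\phi$ depends analytically on the frame. Consequently all sets below are tame.

Put $f=\partial_s\phi$ and $\pi(x)=(y,\phi(x))$. For $B\subset\R^3$, let $\mu_B$ be the lift of $\mathbf 1_B\,dx$ to the graph. It suffices to consider the set $B\subset[-d_0,d_0]^3$ where
\[
a\le\pm f\le6a\quad(a>a_0),\qquad\text{or}\qquad|f|\le6a\quad(a=a_0).
\]
The \emph{contact length} of $x\in B$ is the largest power of two $\ell\le d_0$ such that $|f(s+\tau,y)-f(s,y)|\le a/4$ for all $|\tau|\le\ell$. It is $\gtrsim a$. Let $B_\ell$ be the set of points with contact length $\ell$, and put
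\[
b=\frac a\ell\lesssim1,\qquad M=Ra^2\ell,\qquad D=\min\Big\{\frac1{a\ell},Ra\Big\}=\frac{\min\{1,M\}}{a\ell}.
\]
With $c_2$ a small constant, define the enlargements
\[
B^i=B_\ell+\{|s|\le\ell+ic_2a,\ |y|\le ic_2a\},\qquad i=1,2,3.
\]
On $B^3$ we have $|f|\le7a$. If $a>a_0$, we also have $\pm f\ge a/2$ there.

We claim that each line $y=\text{const}$ meets $B^3$ in a set of length $O(\ell)$. This is clear if $\ell=d_0$. Otherwise truncate $f$ at $\pm7a$. The truncation varies by $\gtrsim a$ within distance $O(\ell)$ of each point of the intersection. Its total variation on the line is $O(a)$ by tameness, and the claim follows.

\begin{lemma}\label{lem:flux}
$S(\mu_{B_\ell},\E_R\cap Q)\lesssim S_D(\mu_{B^2})$.
\end{lemma}
\begin{proof}
This is immediate if $M\le1$. Otherwise $a>a_0$ and $\delta:=1/D=a\ell$. Let $u$ be normalized, with frequencies in $\X=\E_R\cap Q$. The field
\[
J=\frac{\operatorname{Im}(\bar u\nabla u)}{2\pi R}=|u|^2\omega+\frac a{50}\operatorname{Re}(\bar uv)
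\]
is divergence free. Here $v$ is vector valued, with frequencies in $\X$ and norm at most one.

Choose a Lipschitz function with $\mathbf 1_{B_\ell}\le\psi\le\mathbf 1_{B^1}$, $|\partial_s\psi|\lesssim1/\ell$ and $|\nabla_y\psi|\lesssim1/a$. Consider the slab $\mathcal S=\{x\in B^1,\ 0\le z-\phi\le\delta\}$. There the function $\psi\cdot(1-(z-\phi)/\delta)$ has $s$-derivative $O(1/\ell)$ and gradient $O(1/\delta)$. The divergence theorem gives
\[
\Big|\int_{z=\phi}\psi\,J\cdot(\nabla\phi,-1)\,dx\Big|\lesssim\frac1\ell\int_{\mathcal S}(|u|^2+|v|^2).
\]
The left side is at least $\frac a2\int\psi|u|^2d\mu_{B^1}-\frac a{25}S(\psi\mu_{B^1},\X)$. Taking the supremum over $u$ and absorbing, we get
\[
S(\psi\mu_{B^1},\X)\lesssim S(D\mathbf 1_{\mathcal S}\,dX,\X).
\]
Fix an integrable $\Phi\ge\mathbf 1_{B(0,10)}$ on $\R^4$ with Fourier support in the unit ball, and put $\Phi_\delta=\delta^{-4}\Phi(\cdot/\delta)$. Then $D\mathbf 1_{\mathcal S}\lesssim\mu_{B^2}*\Phi_\delta$, and Lemma~\ref{lem:tools}(c) applies.
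\end{proof}

\subsection{The geometric input}
The hypotheses on $\widetilde\Sigma$ enter only through the next lemma. Call $\gamma\subset\R^3$ \emph{$\rho$-thick} if, for every $Y\in\gamma$, the following holds for a set of $y$ of area $\gtrsim\rho^2$. The line over $y$ contains a segment of $B^3$ of length $\ell$ whose image under $\pi$ lies in $B(Y,C\rho)$.

\begin{lemma}\label{lem:thick}
If $\gamma$ is connected and $\rho$-thick, and $\Lambda=\rho+\diam\gamma$, then
\[
\Theta:=\rho\Lambda^2/b\lesssim(b\rho)^c .
\]
\end{lemma}
\begin{proof}
If $\rho\le b^2$, then $\Theta\lesssim\rho/b\le(b\rho)^{1/3}$. So assume $\rho>b^2$. It then suffices to prove $\Theta\lesssim b^c$ for small $b$. Put $U=[-4d_0,4d_0]^3$, $\bar\ell=\max\{\ell,b\}$, $\bar a=b\bar\ell$, and
\[
V=\{x\in U:\ |f|\le C\bar a,\ |\partial_sf|\le Cb\}.
\]
On a segment as in the definition of thickness, $f$ has variation $O(a)$. Hence $|\partial_sf|\lesssim b$ on half of it. If $\ell<b$, the segment of length $b$ about any such point lies in $V$, and $\pi$ varies on it by $O(b^3)$. In either case,
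\begin{equation}\label{eq:thick}
|V\cap\pi^{-1}B(Y,C\rho)|\gtrsim\bar\ell\rho^2\qquad(Y\in\gamma).
\end{equation}

\smallskip
\noindent\emph{Near the singular lines.}
Let $F(x,\tau)=\max_{|\tau'|\le\tau}|f(s+\tau',y)|$ and $F_0(x)=F(x,4d_0)$. Define
\[
V_\theta=\{x\in U:\ |f|\le\theta,\ \min\{|\nabla f|,F_0\}\le\theta\}.
\]
By (C2), $\pi(V_0)$ is finite in each frame. It follows that the largest diameter of a component of $\pi(V_\theta)$, taken over all frames, tends to zero with $\theta$. Indeed, otherwise a Hausdorff limit would give a nontrivial continuum in some $\pi(V_0)$. By tameness, $\pi(V_\theta)$ is covered by $O(1)$ balls of radius $O(\theta^c)$.

\smallskip
\noindent\emph{Away from the singular lines.}
By analyticity, $F(x,\tau)=0$ implies $\tau F_0(x)=0$. Hence $(\tau F_0(x))^m\lesssim F(x,\tau)$ for some $m\ge1$, uniformly in the frame. Take $\theta=b^{1/(6m)}$.

On $V\setminus V_\theta$, one of the derivatives $\partial_{y_i}f$ has size at least $\theta/2$. Consider the part where this holds for $i=1$; the other is the same. For fixed $y_2$, each level set of $f$ in this part consists of $O(1)$ graphs $y_1=y_1(s)$ of slope $O(b/\theta)$. If such a graph lies over an interval of length $2\tau$ and has midpoint $x$, then $F(x,\tau)\lesssim b/\theta$. Since $F_0(x)>\theta$, we get $\tau\lesssim\theta^{-1}(b/\theta)^{1/m}$. Changing variables from $y_1$ to $f$ yields
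\begin{equation}\label{eq:away}
|V\setminus V_\theta|\lesssim\bar a\,\theta^{-2}(b/\theta)^{1/m}\le\bar a\,b^{1/(2m)}.
\end{equation}

\smallskip
\noindent\emph{Conclusion.}
By connectedness there are $\asymp\Lambda/\rho$ points $Y_j\in\gamma$ with $|Y_j-Y_0|=j\rho$. The balls $B(Y_j,C\rho)$ have bounded overlap. Since $\bar a\ge b^2$, (C1) and \eqref{eq:thick} give
\[
\rho\Lambda\lesssim\bar a^{1-\eps}/\bar\ell\le b^{1-2\eps}.
\]
In particular $\rho\lesssim b^{1/3}$. Choose $0<c\le1/3$ so that $\pi(V_\theta)$ is covered by $O(1)$ balls of radius $b^c$. If $\Lambda\le C'b^c$, the last display gives $\Theta\lesssim b^{c-2\eps}$. Otherwise, for $C'$ large, half of the balls $B(Y_j,C\rho)$ miss $\pi(V_\theta)$. Then \eqref{eq:thick} and \eqref{eq:away} give $\rho\Lambda\lesssim b^{1+1/(2m)}$.
\end{proof}

\subsection{Sections and their layers}
Put $G=\min\{D,M\}$ if $M>1$, and $G=1/M$ if $M\le1$.

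\begin{proposition}\label{prop:local}
$S_D(\mu_{B^2})\lesssim b^cG^{-c}$.
\end{proposition}
\begin{proof}
Each line $y=\text{const}$ meets $B^2$ in $O(1)$ intervals, all of length $\asymp\ell$. Fix $i$ and consider the $i$th interval, which exists for $y$ in a tame set $\Omega$. Let $s(y)$ be its midpoint, and put
\[
z(y)=\phi(s(y),y),\qquad\Gamma(y)=(s(y),y,z(y)).
\]
Choose $Z$ so that \eqref{eq:gromov} holds for $s$ and $\nabla z$. We split $\Omega$ according to the distance to $Z$. We will use the identities $D\ell=\min\{1,M\}/a$, $Ra^3=Mb$ and $Ra^2=M/\ell$.

\smallskip
\noindent\emph{The regular layers.}
For dyadic $\rho\ge C_0a$, let
\[
\Omega_\rho=\{y\in\Omega:4\rho\le\dist(y,Z)<8\rho\}.
\]
Cover it by discs $q$ of radius $\rho$, centered at a maximal $\rho$-separated subset. At distance at least $\rho$ from $Z$ we have $|\partial^\alpha s|\lesssim\rho^{-|\alpha|}$, and hence $|\nabla z|=|\nabla_y\phi+f\nabla s|\le1/10$. A second use of \eqref{eq:gromov} shows that $\Gamma|_{2q}$ is a $\rho$-patch. Let $\nu_\rho$ be the measure associated with these patches.

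On the interval over $y$ we have $|s-s(y)|\lesssim\ell\le1/(aD)$ and $|\phi-z(y)|\lesssim a\ell\le1/D$. By Lemma~\ref{lem:tools}(b), the intervals over $\Omega_\rho$ contribute $O(\ell S_D(\nu_\rho))$.

The points $Y_q$ lie within $O(\rho)$ of the tame curve
\[
\{(y,z(y)):y\in\Omega,\ \dist(y,Z)=4\rho\},
\]
as one sees by moving toward the nearest point of $Z$. This curve is $\rho$-thick. Let $\Lambda$ be $\rho$ plus the largest diameter of its components. Since $\ell\le\rho/b$, we have $(\Lambda\ell)^{1/2}\le\Theta^{1/4}$. Proposition~\ref{prop:layer} and Lemma~\ref{lem:thick} therefore give
\begin{equation}\label{eq:regular}
\begin{aligned}
\ell S_D(\nu_\rho)&\lesssim\rho^{-\eps}\min\{1,M\}^{1/2}\Big[\Lambda(\rho/b)^{1/3}+\Lambda(\rho/b)^{1/2}+(\Lambda\ell)^{1/2}\Big]\\
&\lesssim\min\{1,M\}^{1/2}(b\rho)^c .
\end{aligned}
\end{equation}

If $M\le1$, or if $G$ is bounded, we simply sum over $\rho$. Otherwise we use \eqref{eq:regular} for the layers with $b\rho\le G^{-c_*/2}$, whose total is $O(b^cG^{-c})$. Proposition~\ref{prop:saving} applies to the remaining $O(\log G)$ layers, since $Ra/D=M$ and $D\lesssim a^{-2}$. For each of them it gives
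\[
\ell S_D(\nu_\rho)\lesssim G^{-c_*}(b^{-1/2}+1)\lesssim b\,G^{-c_*/4}.
\]

\smallskip
\noindent\emph{The innermost layer.}
Let $B'$ be the union of the remaining intervals, on which $\dist(y,Z)\lesssim a$. Let $B''\subset B^3$ be its $c_2a$-neighborhood. Since $1/D\le a$,
\[
\mu_{B'}*D^4\mathbf 1_{B(0,1/D)}\lesssim Da\,\mu_{B''}*\Phi_a .
\]
Parts (b) and (c) of Lemma~\ref{lem:tools} give $S_D(\mu_{B'})\lesssim Da\,S_{1/a}(\mu_{B''})$.

Take a maximal $a$-separated set $\{Y_q\}\subset\pi(B'')$. Move the mass over $x$ to a point $(0,Y_q)$ with $|Y_q-\pi(x)|\le a$. Each point receives mass $O(\ell a^2)$. By Lemma~\ref{lem:tools}(b),
\[
S_D(\mu_{B'})\lesssim D\ell\,S_{1/a}\Big(a^3\sum_q\delta_{(0,Y_q)}\Big).
\]

Consider the points $\pi(s,y)$ for which $y\in Z$ and $s$ is an endpoint of a component of $\{s:|s|\le4d_0,\ |f(s,y)|\le Ca\}$. They form a tame curve. As $\phi$ varies by $O(a)$ on each such component, this curve passes within $C'a$ of every point of $\pi(B'')$. Keep only its part within $C'a$ of $\pi(B'')$. That part is $a$-thick, because $B^3$ is a union of cylinders of length $\asymp\ell$ and radius $\asymp a$. Proposition~\ref{prop:curve} and Lemma~\ref{lem:thick}, with $\rho=a$, give
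\[
S_D(\mu_{B'})\lesssim a^{-\eps}\min\{1,M\}^{1/2}\big[a^{1/3}+(\Lambda\ell)^{1/2}\big]\lesssim\min\{1,M\}^{1/2}(ba)^c .
\]
This is $O(b^cG^{-c})$, since $a\lesssim G^{-1/2}$ when $M>1$.
\end{proof}

\section{Summation and genericity}\label{sec:sum}

\subsection{Summing the bands}
Normalize $u$. By \eqref{eq:caps}, Lemma~\ref{lem:flux} and Proposition~\ref{prop:local},
\[
\|\eta u\|_{L^2(\sigma)}\lesssim1+\sum_{a,\ell}b^c\Big(\min\{M,M^{-1}\}^c+(a\ell)^c\Big).
\]
For fixed $b$, both $M=Ra^3/b$ and $a\ell=a^2/b\le1$ run through geometric progressions as $a$ varies. The sum over $a$ is thus $O(b^c)$. The values $b\lesssim1$ also lie in a geometric progression, so the total is $O(1)$. This proves Theorem~\ref{thm:main}.

\subsection{Generic hypersurfaces}
We deduce Theorem~\ref{thm:generic}. Near a point $x$, write the hypersurface as the graph of $\phi$. For $v\in\R^3\setminus\{0\}$, let $\omega$ be the unit tangent vector at $x$ lying over the direction $v$. Then $N\cdot\omega$ is a nonvanishing multiple of $f_v=\partial_v\phi-\partial_v\phi(x)$. Call the $7$-jet at $x$ \emph{bad} if, for some $v$, one of the following holds.
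\begin{enumerate}
\item[(i)] $\partial_v^j\phi(x)=0$ for $2\le j\le7$.
\item[(ii)] The function $f_v$ has a critical point at $x$ that is not of type $A_1$, $A_2$ or $A_3$.
\end{enumerate}
Here type $A_j$ means equivalence to $\pm x_1^2\pm x_2^2\pm x_3^{j+1}$. Both conditions are closed and semialgebraic, and neither depends on the choice of graph coordinates.

Fix $v$. Condition (i) has codimension six. For (ii), the linear map taking the jet of $\phi$ to the jet of $\partial_v\phi$ is onto, and being critical imposes three conditions. Either the Hessian has corank at least two, or it has corank one and the residual function of one variable has no cubic or quartic term. Each alternative imposes three more conditions, so (ii) also has codimension six.

The direction of $v$ ranges over a compact two-dimensional space. Hence the bad jets form a closed semialgebraic set of codimension at least four. Since $\dim\mathcal M=3$, Thom's jet transversality theorem shows that the smooth immersions without bad jets are $C^\infty$-dense. They are $C^7$-open by compactness. Real analytic maps are $C^\infty$-dense among smooth ones, so both statements hold within the analytic immersions. See \cite[Chapters 2 and 3]{Hirsch} for these two density theorems.

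Take an analytic immersion without bad jets. If $\mathcal M$ is a ball, enlarge it slightly. The hypersurface contains no segment. For each $\omega$, the critical zeros of $N\cdot\omega$ are isolated, hence finite in number. This is (C2).

By compactness, (C1) need only be checked near each zero $(x,\omega)$ of $N\cdot\omega$. At a regular zero the bound is $O(a)$. At a critical zero the Hessian has rank at least two. The Morse lemma with parameters then puts the function in the form $\pm x_1^2\pm x_2^2+h(x_3,\omega)$, and integrating first in $x_1,x_2$ gives $O(a\log(2/a))$. Theorem~\ref{thm:main} now applies, and Theorem~\ref{thm:generic} follows.

\subsection{The examples}
Write $\omega=(\omega',\omega_4)$. For a graph with bounded slope, only $|\omega'|\gtrsim1$ matters in (C1). In each example we may rotate $\omega'$ onto the $x_1$-axis.

For the paraboloid, $N\cdot\omega$ is a nonvanishing multiple of $|\omega'|x_1-\omega_4$, and there are no singular lines. For the cone it is a nonvanishing multiple of $|\omega'|x_1/|x|-\omega_4$. The sublevel sets have measure $O(a)$ by Archimedes' theorem, and the singular lines are the rulings. For $x_4=|x|^4$ the function is $4|\omega'|x_1|x|^2-\omega_4$. Its $x_1$-derivative is $\gtrsim x_2^2+x_3^2$, so the sublevel sets have measure $O(a\log(2/a))$. The singular lines are the horizontal lines through the origin. Thus (C1) and (C2) hold in all three cases.

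\end{document}
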